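# Flattening graphs from arbitrary normed spaces

Claude

*Autonomous unpublished manuscript*

## Abstract

Dewar, Kastis, Kitson and Sims classified the $(X,Y)$-flattenable graphs when $X$ is a normed plane and $Y$ is infinite-dimensional. We prove that their classification holds whenever $\dim Y\ge 3$, and that this threshold is optimal. For $X=\ell_\infty^2$ we obtain the classification for every $Y$. Pairs of planes give infinitely many different classes of flattenable graphs, but each class either contains all graphs or has bounded treewidth. The same dichotomy holds for strictly convex targets of any finite dimension. Finally, for every non-polyhedral $Y$, we determine the minor-closed classes that can be flattened from $Y$ into some $\ell_\infty^d$.

## 1. Introduction

Graphs are finite and simple. Normed spaces are real and nonzero. We write $X\cong Y$ for linear isometry, and we say that $Y$ *embeds* in $X$ if it is linearly isometric to a subspace of $X$.

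A *framework* in $Y$ is a graph $G$ with a map $q:V(G)\to Y$, not necessarily injective. A *copy* of it in $X$ is a map $p:V(G)\to X$ such that $\|p_u-p_v\|=\|q_u-q_v\|$ for every edge $uv$. The graph $G$ is *$(X,Y)$-flattenable* if every framework $(G,q)$ in $Y$ has a copy in $X$.

The class $\mathcal F(X,Y)$ of these graphs is minor-closed, and it contains all graphs if $Y$ embeds in $X$. We write $\operatorname{Ex}(H_1,H_2,\dots)$ for the class of graphs with no $H_i$ minor. The graph $W_4$ is the wheel on five vertices. The graph $K_4+_eK_4$ is obtained by gluing two copies of $K_4$ along an edge and deleting that edge.

### Previous results

Belk and Connelly [1] determined $\mathcal F(\ell_2^d,\ell_2)$ for $d\le3$. Following work of Sitharam and Willoughby [9], Fiorini, Huynh, Joret and Varvitsiotis [5] proved that
$$\mathcal F(\ell_\infty^2,\ell_\infty)=\operatorname{Ex}(W_4,\,K_4+_eK_4).\tag{1}$$
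The main theorem of Dewar, Kastis, Kitson and Sims is the following.

**Theorem** ([3, Theorem 6.1]). *Let $X$ be a normed plane and let $Y$ be infinite-dimensional. Then*
$$\mathcal F(X,Y)=\begin{cases}\operatorname{Ex}(K_4)&\text{if }X\not\cong\ell_\infty^2,\\ \operatorname{Ex}(W_4,\,K_4+_eK_4)&\text{if }X\cong\ell_\infty^2.\end{cases}\tag{2}$$

They prove the first line of (2) for all $Y$ with $\dim Y\geq3$ [3, Theorem 6.6]. They also prove it for planes $Y\not\cong X$ when $X$ is Euclidean, and when $X$ is strictly convex and $Y$ is not. The inclusion $\operatorname{Ex}(K_4)\subseteq\mathcal F(X,Y)$ also appears in [6]. The proof of the second line transfers two Euclidean configurations into $Y$ by a Dvoretzky-type theorem, so it does not apply in small dimensions.

For targets of higher dimension, Fiorini, Huynh, Joret and Muller [4] proved that $\mathcal F(\ell_2^d,\ell_2)$ has bounded treewidth. They also described $\mathcal F(\ell_\infty^d,\ell_\infty)$ approximately, using four families $S_k,P_k,F_k,N_k$ whose definitions we recall in Section 5. Let $m_Y(G)$ be the least $d\geq1$ with $G\in\mathcal F(\ell_\infty^d,Y)$, and let $f_\infty(G)=m_{\ell_\infty}(G)$.

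**Theorem** ([4, Theorem 1]). *There is a function $\gamma$ such that every graph $G$ with $f_\infty(G)>\gamma(k)$ has one of $S_k,P_k,F_k,N_k$ as a minor. Every graph $G$ with such a minor has $f_\infty(G)>k$.*

Every finite metric space is isometric to a subset of $\ell_\infty$. Hence $\mathcal F(X,\ell_\infty)\subseteq \mathcal F(X,Y)$ and $m_Y\le f_\infty$ for all $X$ and $Y$.

### New results

**Theorem A.** *If $Y$ is any normed space that does not embed in $\ell_\infty^2$, then*
$$\mathcal F(\ell_\infty^2,Y)=\operatorname{Ex}(W_4,\,K_4+_eK_4).$$
*Consequently, (2) holds for every normed plane $X$ and every normed space $Y$ with $\dim Y\ge3$.*

The next theorem covers, in particular, all the remaining pairs in which $X$ is a plane.

**Theorem B.** *Let $X$ be a normed plane or a finite-dimensional strictly convex space. If $Y$ does not embed in $X$, then some planar graph is not $(X,Y)$-flattenable. Hence $\mathcal F(X,Y)$ has bounded treewidth.*

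For example, $\mathcal F(\ell_p^d,\ell_p)$ has bounded treewidth for all $1<p<\infty$ and all $d$, which extends the case $p=2$ from [4].

**Proposition C.** *For every $n$ there is a normed plane $X$, isometric to neither $\ell_2^2$ nor $\ell_\infty^2$, such that $K_n\in\mathcal F(X,\ell_2^2)$.*

So the threshold $\dim Y\ge3$ in Theorem A cannot be lowered, even if the case $Y\cong X$ is excluded. The treewidth bound in Theorem B must also depend on the pair. Together, Theorem B and Proposition C show that pairs of planes give infinitely many different classes. We do not determine the excluded minors of each of these classes.

Theorem A says that the graphs flattenable into $\ell_\infty^2$ do not depend on the source, apart from trivial cases. Our last theorem is an analogue for all dimensions. A space is *polyhedral* if it is finite-dimensional and its unit ball is a polytope, or equivalently if it embeds in some $\ell_\infty^d$.

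**Theorem D.** *Let $Y$ be any non-polyhedral normed space and let $k\ge1$. If $G$ has one of $S_{2k},P_{2k},F_{2k},N_k$ as a minor, then $m_Y(G)>k$. Consequently, every graph $G$ satisfies*
$$m_Y(G)\le f_\infty(G)\le\gamma\bigl(2m_Y(G)\bigr).$$

Thus a minor-closed class can be flattened from a non-polyhedral $Y$ into some polyhedral space if and only if, for some $k$, it contains none of $S_k,P_k,F_k,N_k$. This applies even when $Y$ is the Euclidean plane. If $Y$ is polyhedral, then $m_Y$ is bounded, so the hypothesis is necessary.

## 2. Preliminaries

If $Z$ is a subspace of $Y$, then $\mathcal F(X,Y)\subseteq\mathcal F(X,Z)$.

Call a nonzero vector $e$ *extreme* if $e/\|e\|$ is an extreme point of the unit ball. The definition immediately gives:

**(E1)** If $e$ is extreme, $e=x+y$ and $\|e\|=\|x\|+\|y\|$, then $x$ and $y$ are nonnegative multiples of $e$.

Applying this to $2e=(e+z)+(e-z)$ gives:

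**(E2)** If $e$ is extreme and $z\notin\mathbb Re$, then $\|e+z\|+\|e-z\|>2\|e\|$.

We use the language of potentials from [4, 5]. Suppose each edge $uv$ of a graph has a prescribed length $|uv|$. A *potential* is a real function $f$ on the vertices such that $|f(u)-f(v)|\le |uv|$ for every edge. An edge is *tight* for $f$ if equality holds. By taking coordinates, the lengths are realisable in $\ell_\infty^d$ exactly when there are $d$ potentials such that every edge is tight for at least one of them. We may negate a potential or add a constant to it.

## 3. Proof of Theorem A

A normed plane is isometric to $\ell_\infty^2$ exactly when its unit ball is a parallelogram. The unit ball of any other normed plane has at least six extreme points.

**Lemma 1.** *If $Y$ does not embed in $\ell_\infty^2$, then it has a two-dimensional subspace $Z\not\cong\ell_\infty^2$.*

*Proof.* We have $\dim Y\geq 2$, and the claim is clear if $\dim Y=2$. So we may assume that $\dim Y=3$. Suppose that every central planar section of the unit ball $B$ is a parallelogram.

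Choose a unit vector $u$ at which the norm is differentiable, with derivative $\varphi$, and put $F=B\cap\{\varphi=1\}$. In each central section through $u$, the point $u$ lies in the interior of an edge, and that edge lies in $F$. So $F$ is a two-dimensional compact convex set.

If a line in $\{\varphi=1\}$ meets $F$ in a nondegenerate segment, then this segment is an edge of a central section. It therefore has length $2$. But $F$ has arbitrarily short nondegenerate chords: take a linear function with a unique maximum on $F$, and consider its level lines just below the maximum. This is a contradiction. ∎

### The wheel

Label $W_4$ so that the hub is $o$ and the rim edges are $ac,cb,bd,da$. As in the example of [5], we use long spokes.

**Lemma 2.** *Give $W_4$ the lengths $|ac|=|bd|=1$, $|ad|=L$, $|bc|=s$, and $|ov|=r_v$ for each rim vertex $v$. Suppose that*

1. *$0<s<1$ and $L+s>2$;*
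2. *$|r_a-r_b|<1-s$ and $|r_c-r_d|<1-s$;*
3. *$|r_u-r_v|<2s-L$ for all rim vertices $u,v$;*
4. *$r_v>2L$ for all rim vertices $v$.*

*Then these lengths are not realisable in $\ell_\infty^2$.*

*Proof.* The hypotheses give $0<2s-L<s<1<L$ and $1-s<L-1$. Suppose that every edge is tight for one of two potentials $f,g$. Normalise them so that $f(o)=g(o)=0$.

By condition 4, a potential that is tight on a spoke has constant sign on the rim. After changing signs, we may therefore assume that
$$\max\{f(v),g(v)\}=r_v\quad\text{for every rim vertex }v.\tag{3}$$
The hypotheses are invariant under the simultaneous exchange $a\leftrightarrow d$, $b\leftrightarrow c$. Using this, and exchanging $f$ and $g$ if necessary, we may assume that $f(d)=f(a)+L$. Then
$$f(a)\le r_d-L<r_a,\qquad f(c)\le f(a)+1\le r_d-(L-1)<r_c .$$
By (3), $g(a)=r_a$ and $g(c)=r_c$. So $ac$ is not tight for $g$, and hence $f(c)=f(a)\pm1$. The path $d,b,c$ gives $f(c)\ge f(a)+L-1-s>f(a)-1$. Therefore
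$$f(c)=f(a)+1=f(d)-(L-1).\tag{4}$$
We now show that $bd$ is tight for neither potential, which is a contradiction.

*Case 1: $bc$ is tight for $f$.* By (4),
$$f(b)\ge f(d)-1=f(c)+L-2>f(c)-s.$$
So $f(b)=f(c)+s$, and
$$f(b)-f(d)=1+s-L\in(2s-L,\,1).$$
Thus $bd$ is not tight for $f$. Moreover $f(d)<r_b-(2s-L)<r_d$, so $g(d)=r_d$. Hence
$$|g(b)-g(d)|\le|g(b)-g(c)|+|r_c-r_d|<s+(1-s)=1 .$$

*Case 2: $bc$ is tight for $g$.* Since $g(b)\le r_b<r_c+s$, we have $g(b)=r_c-s<r_b$. So $f(b)=r_b$. By (4),
$$f(b)-1<f(b)-s\le f(c)<f(d)\le r_d<f(b)+1 .$$
By conditions 3 and 2,
$$g(b)-1<r_c-2s<r_a-L\le g(d)\le r_d<r_c+1-s=g(b)+1 .$$
So again $bd$ is tight for neither potential. ∎

**Lemma 3.** *If $Z\not\cong\ell_\infty^2$ is a normed plane, then $W_4\notin\mathcal F(\ell_\infty^2,Z)$.*

*Proof.* Let $u$ be a unit vector at which the norm is differentiable, with derivative $\varphi$. At most four extreme points of the unit ball satisfy $|\varphi|=1$. So there is an extreme unit vector $e$ with $|\varphi(e)|<1$.

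For $w\in Z$, put $L=\|e+w\|$ and $s=\|e-w\|$. If $w=\alpha e$ with $\alpha>0$ small, then $L=1+\alpha$ and $s=1-\alpha$, so
$$0<s<1,\qquad|\varphi(w)|<1-s,\qquad|\varphi(e)|+|\varphi(w)|<2s-L.\tag{5}$$
Move $w$ slightly off the line $\mathbb Re$, keeping (5) true. Then $L+s>2$ by (E2). Put
$$q_a=0,\quad q_b=w,\quad q_c=e,\quad q_d=e+w,\quad q_o=-Ru .$$
The rim lengths are those of Lemma 2. As $R\to\infty$, differentiability at $u$ gives
$$r_v=\|Ru+q_v\|=R+\varphi(q_v)+o(1).$$
By (5), all the hypotheses of Lemma 2 hold for large $R$. ∎

### The second excluded minor

**Lemma 4.** *If $Z\not\cong\ell_\infty^2$ is a normed plane, then $K_4+_eK_4\notin\mathcal F(\ell_\infty^2,Z)$.*

*Proof.* Label the graph so that its edges are $ab$, $a'b'$, and all pairs between $\{c,d\}$ and $\{a,b,a',b'\}$.

The plane $Z$ has three pairwise non-parallel extreme vectors. So we can write an extreme unit vector as $e=u+v$, where $u$ and $v$ are extreme and non-parallel. Put
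$$h=2\max\{\|u\|,\|v\|\}-\|u-v\|,\qquad H=\|u\|+\|v\|.$$
The triangle inequality gives $h\ge 0$. Applying (E2) at $u$ and at $v$ gives $h<\|u+v\|=1$.

Choose $z\notin\mathbb Re$ with $2\|z\|<1-h$. For $R\ge1$, put
$$q_c=0,\quad q_d=e,\quad q_a=u,\quad q_b=v,\quad q_{a'}=R(e+z),\quad q_{b'}=e-R(e-z).$$
We have $|a'd|=\|(R-1)(e+z)+z\|$, so
$$|a'c|-|a'd|\ge\|e+z\|-\|z\|\geq 1-2\|z\|.$$
The same computation applies to $b'$. Thus
$$|a'c|-|a'd|>h,\qquad |b'd|-|b'c|>h.\tag{6}$$
Also $|a'b'|=2R-1$. By (E2), we can fix $R$ so large that
$$|a'c|+|b'd|-|a'b'|=1+R\bigl(\|e+z\|+\|e-z\|-2\bigr)>H.\tag{7}$$

Suppose that every edge is tight for one of two potentials $f,g$. We may assume that $f(a)-f(b)=\|u-v\|$. Since $|ac|=|bd|=\|u\|$ and $|ad|=|bc|=\|v\|$, we get
$$f(d)-f(c)\le2\|u\|-\|u-v\|,\qquad f(c)-f(d)\le2\|v\|-\|u-v\|.$$
So $|f(d)-f(c)|\le h$. By (6), neither $a'c$ nor $b'd$ is tight for $f$. Both are therefore tight for $g$.

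We may assume that $g(a')-g(c)=|a'c|$. Then $g(d)>g(c)$ by (6). If $g(b')-g(d)=|b'd|$, then (6) would give $g(c)>g(d)$. Hence $g(d)-g(b')=|b'd|$. By (7),
$$g(d)-g(c)=|a'c|+|b'd|-\bigl(g(a')-g(b')\bigr)>H .$$
This is impossible, because the path $c,a,d$ has length $H$. ∎

*Proof of Theorem A.* By Lemmas 1, 3 and 4, the minor-closed class $\mathcal F(\ell_\infty^2,Y)$ contains neither $W_4$ nor $K_4+_eK_4$. So it is contained in $\operatorname{Ex}(W_4,K_4+_eK_4)$. The reverse inclusion follows from (1).

This proves the second line of (2) for $\dim Y\ge3$. The first line is [3, Theorem 6.6]. ∎

## 4. Proofs of Theorem B and Proposition C

Graphs that exclude a fixed planar minor have bounded treewidth [8]. To prove Theorem B, we may therefore **assume that all planar graphs belong to $\mathcal F(X,Y)$**, and show that $Y$ embeds in $X$.

Suppose first that $X$ is a plane. Then $\dim Y\le2$ by Theorem A, and the case $\dim Y=1$ is trivial. If $Y\cong\ell_\infty^2$, then flattening $K_4$ gives four points of $X$ at pairwise distance $1$. By a theorem of Petty [7], a normed plane containing four such points is isometric to $\ell_\infty^2$, so $Y$ embeds in $X$.

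Two cases remain. In each we specify a set of *good* vectors of $Y$.

* **Case I.** $X$ is finite-dimensional and strictly convex. All nonzero vectors are good.
* **Case II.** $X$ and $Y$ are planes and $Y\not\cong\ell_\infty^2$. The extreme vectors are good.

Call a copy $p$ of a framework $(G,q)$ *faithful* if $p_u-p_v$ is extreme in $X$ for every edge $uv$ such that $q_u-q_v$ is good. By (E1), every faithful copy has the following property.

**(L)** If $u,v,w$ form a triangle of $G$, the vector $q_w-q_u$ is good, and $q_v=(1-t)q_u+tq_w$ with $0<t<1$, then $p_v=(1-t)p_u+tp_w$.

### Existence of faithful copies

**Lemma 5.** *Let $X,Y$ be normed planes. Let $e\in Y$ be an extreme unit vector and let $e'\in X$ be a unit vector. Suppose that for all $a,b\in Y$ there are $a',b'\in X$ such that $(0,e,a,b)$ and $(0,e',a',b')$ have the same corresponding distances. Then $e'$ is extreme.*

*Proof.* Suppose not. Then $e'$ lies in the interior of a segment $I$ of the unit circle of $X$, of length $\lambda>0$. Let $\psi$ be the linear functional equal to $1$ on $I$. The norm agrees with $\psi$ near $e'$. So we can fix $r\in(0,1)$ such that
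$$\|e'-x\|=1-\psi(x)\quad\text{whenever }\|x\|\le r .$$

On the circle $\{\|y\|=r\}$ in $Y$ we have $\|e-y\|\ge1-r$. By (E1), equality holds only at $y=re$. Apply the intermediate value theorem to two short arcs on either side of $re$. This gives points $a,b$ on the circle and $t\in(0,r)$ such that
$$0<\|a-b\|<r\lambda,\qquad \|e-a\|=\|e-b\|=1-t .$$

The corresponding points $a',b'$ are distinct, have norm $r$, and lie on the line $\{\psi=t\}$. This line contains $te'$, which is an interior point of the disc $\{\|x\|\le r\}$. So $a'$ and $b'$ are the two ends of the chord that the line cuts from the disc.

The disc contains the parallelogram $\operatorname{conv}(rI\cup(-rI))$. The line meets this parallelogram in a translate of $rI$. Hence $\|a'-b'\|\ge r\lambda$, a contradiction. ∎

**Lemma 6.** *If $G$ is planar, then every framework $(G,q)$ in $Y$ has a faithful copy in $X$.*

*Proof.* In Case I every copy is faithful. In Case II we may assume that $G$ is connected. Let $(a_n,b_n)_{n\geq1}$ be a dense sequence in $Y\times Y$.

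Form a framework on a graph $G_N$ as follows. For every edge $uv$ of $G$ and every $n\le N$, add two new adjacent vertices, join both to $u$ and $v$, and place them at $a_n$ and $b_n$. Gluing planar graphs along an edge preserves planarity, so $G_N$ is planar. This framework therefore has a copy in $X$. Translate it so that a fixed vertex of $G$ is at the origin.

The position of each vertex stays bounded as $N\to\infty$. A diagonal subsequence gives a copy $p$ of $(G,q)$ with the following property. For every edge $uv$ and every pair $(a,b)=(a_n,b_n)$, there are $a',b'\in X$ such that $(q_u,q_v,a,b)$ and $(p_u,p_v,a',b')$ have the same corresponding distances.

By density and compactness of closed balls in $X$, the same property holds for all $(a,b)\in Y\times Y$. After translating and scaling, Lemma 5 shows that $p$ is faithful. ∎

### Removing crossings

We use the standard method of crossover gadgets. Forcing midpoints by degenerate triangles was used for Euclidean targets in [4, Section 2].

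For $x,y\in Y$, an *$(x,y)$-crossover* is a framework in $Y$ with the following properties.

* Its graph is drawn without crossings in a closed disc, meeting the boundary exactly in four vertices $A,B,A',B'$, in this cyclic order.
* $q_A=q_{A'}=x$ and $q_B=q_{B'}=y$.
* Every faithful copy satisfies $p_A=p_{A'}$ and $p_B=p_{B'}$.

The drawing is topological and is unrelated to the positions $q$.

Call an edge a *wire at $x$* if both its ends have position $x$. Suppose that a wire at $x$ crosses a wire at $y$ in a drawing of some framework. We can cut out a small disc around the crossing and insert an $(x,y)$-crossover, keeping the remaining pieces of the two wires as wires. If we do this at any number of crossings, the two ends of each original wire still coincide in every faithful copy of the new framework.

**Lemma 7.** *An $(x,y)$-crossover exists for all $x,y\in Y$.*

*Proof.* Suppose first that $x=y$ or that $x-y$ is good. Take the wheel with rim $A,B,A',B'$, and place its hub $M$ at $(x+y)/2$. If $x=y$, all lengths are zero and we are done. Otherwise (L) gives
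$$2p_M=p_A+p_B=p_{A'}+p_B=p_A+p_{B'},$$
so $p_A=p_{A'}$ and $p_B=p_{B'}$.

Now suppose that $x-y$ is nonzero and not good. Then we are in Case II. Choose pairwise non-parallel good vectors $e_0,e_1,e_2$. For $i=1,2$, let $x_i$ be the intersection of the lines $x+\mathbb Re_0$ and $y+\mathbb Re_i$. Since $x-y$ is parallel to none of $e_0,e_1,e_2$, the points $x,x_1,x_2$ are distinct, and both $x_1-y$ and $x_2-y$ are good.

Draw a triangle $AA_1A_2$ in the left half of the disc and its mirror image $A'A_1'A_2'$ in the right half. Give both triangles the positions $x,x_1,x_2$. Add disjoint wires $A_1A_1'$ and $A_2A_2'$. Add a wire $BB'$ at $y$, running from top to bottom and crossing each of these two wires once. Remove the two crossings using the $(x_i,y)$-crossovers already constructed.

Every faithful copy satisfies $p_B=p_{B'}$ and $p_{A_i}=p_{A_i'}$ for $i=1,2$. Write $x=(1-t)x_1+tx_2$ with $t\in\mathbb R$. Apply (L) to each triangle, taking as $v$ whichever vertex lies between the other two. This gives
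$$p_A=(1-t)p_{A_1}+tp_{A_2}=(1-t)p_{A'_1}+tp_{A'_2}=p_{A'}.\qquad∎$$

*Proof of Theorem B.* Let $(G,q)$ be any framework in $Y$. Draw $G$ in the plane with finitely many transversal crossings, each involving only two edges.

For each edge $uv$, choose an end $v$ and subdivide the edge by a vertex $u'$ so close to $v$ that $u'v$ is uncrossed. Put $q_{u'}=q_u$. All crossings are now between wires, and we remove them using Lemma 7.

By Lemma 6, the resulting planar framework has a faithful copy $p$. In this copy $p_{u'}=p_u$ for each subdivided edge, so $\|p_u-p_v\|=\|q_u-q_v\|$. Hence every graph is $(X,Y)$-flattenable. In particular, every finite subset of $Y$ is isometric to a subset of $X$.

The last step is standard; compare [2]. Apply Tychonoff's theorem to $\prod_{y\in Y}\{x\in X:\|x\|\le\|y\|\}$. By the finite intersection property, there is a distance-preserving map $T:Y\to X$. By Rademacher's theorem, the restriction of $T$ to any finite-dimensional subspace $Z$ is differentiable at some point. Its derivative there is a linear isometry from $Z$ into $X$. Thus $\dim Y\le\dim X$, and taking $Z=Y$ completes the proof. ∎

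*Proof of Proposition C.* Choose $\theta\in(0,\pi/4)$ with $n(n-1)\theta<\pi$. Let $X$ be $\mathbb R^2$ with the norm
$$\|x\|=\max\{\|x\|_2,\ |x_2|/\cos\theta\}.$$
Its unit circle contains both a segment and a circular arc. So $X$ is isometric to neither $\ell_2^2$ nor $\ell_\infty^2$.

We have $\|x\|=\|x\|_2$ unless the line $\mathbb Rx$ makes an angle less than $\theta$ with the vertical axis. Apply a uniformly random rotation to any $n$ points of $\ell_2^2$. Each nonzero difference lands in this exceptional set with probability $2\theta/\pi$. Since $\binom n2\cdot2\theta/\pi<1$, some rotation avoids the exceptional set for all pairs. The rotated points form a copy in $X$. ∎

## 5. Proof of Theorem D

Define three graphs as unions of $k$ cliques, indexed by $0\le i<k$. In each we distinguish $k+1$ edges, namely $E_i=v_iw_i$ for $i<k$ and one further edge $E_k$.

| Graph | Cliques | $E_k$ |
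|---|---|---|
| $S_k^+$ | $\{c,d,v_i,w_i\}$ | $cd$ |
| $P_k^+$ | $\{v_i,w_i,v_{i+1},w_{i+1}\}$ | $v_kw_k$ |
| $F_k^+$ | $\{c,v_i,w_i,v_{i+1}\}$ | $cv_k$ |

The graphs $S_k,P_k,F_k$ of [4] are obtained by deleting every edge that lies in more than one of the listed cliques.

The graph $N_k$ has vertices $v_0,\dots,v_k,w_0,\dots,w_k$. Its edges are $v_0w_0$, $w_0v_k$, and
$$v_{i-1}v_i,\quad w_{i-1}w_i,\quad v_{i-1}w_i,\quad v_iw_i\qquad(1\le i\le k).$$
In $N_k$ we distinguish the edges $E_i=v_iw_i$ for $0\le i\le k$.

The graphs $S_k^+,P_k^+,F_k^+$ are minors of $S_{2k},P_{2k},F_{2k}$, respectively. To see this, make the following contractions for every odd $i$.

* In $S_{2k}$, contract $v_i$ and $w_i$ into $c$.
* In $P_{2k}$, contract $v_iv_{i+1}$ and $w_iw_{i+1}$.
* In $F_{2k}$, contract the triangle $v_iw_iv_{i+1}$.

It therefore suffices to prove that $m_Y>k$ on $S_k^+,P_k^+,F_k^+$ and $N_k$. One sequence of vectors serves for all four graphs.

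**Lemma 8.** *Let $Y$ be non-polyhedral, $k\ge1$ and $0<\varepsilon<1$. There are unit vectors $x_0,\dots,x_k\in Y$ such that, writing*
$$e=x_k,\qquad \rho_i=\|x_i-e\|,\qquad\delta_i=2-\|x_i+e\|,$$
*we have $\rho_0<\varepsilon$ and $\rho_{i+1}<\varepsilon\delta_i$ for $0\le i<k$.*

*Proof.* Suppose first that $Y$ is finite-dimensional. Its unit ball has infinitely many extreme points. So there are extreme unit vectors $u_n$ converging to a unit vector $e$, with $u_n\ne e$. The unit vectors $z_n=(2u_n-e)/\|2u_n-e\|$ also converge to $e$.

We claim that $\|z_n+e\|<2$. Otherwise some functional of norm one equals $1$ at both $z_n$ and $e$. This gives $\|2u_n\|=\|2u_n-e\|+\|e\|$, and (E1) then forces $e=u_n$, a contradiction.

Now choose $x_0,\dots,x_{k-1}$ successively among the $z_n$, each sufficiently close to $e$, and put $x_k=e$.

If $Y$ is infinite-dimensional, first choose such vectors in $\ell_2^2$. By Dvoretzky's theorem, for every $\eta>0$ there is a linear map $T:\ell_2^2\to Y$ with $\|x\|_2\le\|Tx\|\le(1+\eta)\|x\|_2$. The required inequalities are strict, so the vectors $Tx_i/\|Tx_i\|$ satisfy them for small $\eta$. ∎

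*Proof of Theorem D.* Apply Lemma 8 with $\varepsilon=1/(5k^2)$. Since $\delta_i\le\rho_i$, the sequence $(\rho_i)$ is decreasing, and
$$\rho_j<\varepsilon\delta_i\qquad(0\le i<j\le k).\tag{8}$$
For each of the four graphs we construct a framework in which no potential is tight on two of $E_0,\dots,E_k$. Such a framework has no copy in $\ell_\infty^k$. We write $D$ for the shortest-path distance given by the edge lengths, so every potential satisfies $|f(u)-f(v)|\le D(u,v)$.

In the first three graphs, place $v_i$ at $x_i$, $w_i$ at $-x_i$, $c$ at $0$ and $d$ at $e$, whenever these vertices are present.

**The graph $S_k^+$.** Normalise a potential $f$ by $f(c)=0$. If $E_i$ is tight and $i<k$, then up to sign $f(v_i)=1$ and $f(w_i)=-1$. The edges $dv_i$ and $dw_i$ then give
$$|f(d)|\in[1-\rho_i,\ 1-\delta_i].$$
The same conclusion holds if $i=k$, since $\rho_k=\delta_k=0$. By (8), these $k+1$ intervals are pairwise disjoint.

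**The graphs $P_k^+$ and $F_k^+$.** Let $i<j$. The paths $v_i,v_{i+1},\dots,v_j$ and $w_i,v_{i+1},\dots,v_j$ give
$$D(v_i,v_j)\le2k\rho_i<2,\qquad D(w_i,v_j)\le2-\delta_i+(2k+1)\rho_{i+1}<2 .$$
Suppose that $E_i$ is tight for $f$, so that $|f(v_i)-f(w_i)|=2$. Then $f(v_j)$ lies strictly between $f(v_i)$ and $f(w_i)$.

In $P_k^+$ the same is true of $f(w_j)$, by symmetry. So $|f(v_j)-f(w_j)|<2$, and $E_j$ is not tight.

In $F_k^+$, normalise by $f(c)=0$. Then $\{f(v_i),f(w_i)\}=\{1,-1\}$, so $|f(v_j)|<1$. But tightness of $E_j$ would force $|f(v_j)|=1$.

**The graph $N_k$.** Put $a_i=k+1-i$ and $y_i=x_{k-i}$. Place $v_i$ at $-a_ie$ and $w_i$ at $a_i(y_i-e)$. Then $w_0$ is at the origin and $E_i$ has length $a_i\ge1$.

Let $\tau_i$ be the length of the path $w_0,\dots,w_i$. Then $\tau_i\le2k(k+1)\rho_{k-i}$. Since $2k(k+1)\varepsilon<1$, we get $\tau_k<1$, and (8) gives $\tau_i<\delta_{k-j}$ whenever $i<j$.

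Fix $i<j$. First,
$$D(v_i,v_j)+D(w_i,w_j)\le a_i-a_j+\tau_k<a_i+a_j.\tag{9}$$
Next, the edge $v_{j-1}w_j$ has length
$$\|a_jy_j+e\|\le(a_j-1)+\|y_j+e\|=a_{j-1}-\delta_{k-j}.$$
So the path $v_i,\dots,v_{j-1},w_j$ has length at most $a_i-\delta_{k-j}$. The path $w_i,\dots,w_0,v_k,\dots,v_j$ has length $\tau_i+a_j$. Hence
$$D(v_i,w_j)+D(w_i,v_j)<a_i+a_j.\tag{10}$$

Suppose that $E_i$ and $E_j$ are both tight for $f$. We may assume that $f(w_i)-f(v_i)=a_i$. If $f(w_j)-f(v_j)=a_j$, adding the two equations contradicts (10). If $f(v_j)-f(w_j)=a_j$, adding them contradicts (9).

This proves the first assertion of Theorem D. For the second, put $k=m_Y(G)$. By the first assertion, applied with $k$ and with $2k$, the graph $G$ has none of $S_{2k},P_{2k},F_{2k},N_{2k}$ as a minor. So $f_\infty(G)\le\gamma(2k)$ by [4, Theorem 1]. The inequality $m_Y(G)\le f_\infty(G)$ was noted in Section 1. ∎
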